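# All-Order Response and Fluctuation Dissipation Theorem for non-Poissonian Renewal Processes: a Sharp Bound Valid at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-state renewal process whose event times are perturbed by an arbitrary bounded stimulus of amplitude $\epsilon$. The waiting-time distribution is any mixture of exponentials with a finite density at the origin, which includes inverse power laws with a diverging first moment. The response function of every order is shown to be a derivative of one unperturbed correlation function. We then prove that the response series converges absolutely for $|\epsilon|<1/3$, uniformly in time, in the stimulus and in the waiting-time distribution. Linear response therefore holds forever, with an error of order $\epsilon^3$, even in the non-ergodic condition. The radius $1/3$ of absolute convergence is optimal, and is attained at the power-law index $\mu=2$ of ideal $1/f$ noise.

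## Introduction

The fluorescence of a blinking quantum dot is well described by a signal $\xi(t)=\pm1$ that is renewed at random times, called events [1]. A standard form for the probability of waiting longer than $t$ for the next event is

$$\Psi(t)=(1+t/T)^{1-\mu},\qquad \psi=-\dot\Psi .\tag{1}$$

For $1<\mu\le2$ the mean waiting time diverges and the system ages indefinitely.

Aquino, Grigolini and West [2] studied a stimulus $\epsilon f(t)$ that changes the occurrence times of the events, a scheme they called the dynamic approach. For the population difference $\Sigma=p_--p_+$ they found, to first order in $\epsilon$, the Fluctuation Dissipation Theorem (FDT)

$$\Sigma(t)\simeq\epsilon\int_0^tR(t,t')f(t')\,dt',\qquad R(t,t')=-\partial_t\langle\xi(t)\xi(t')\rangle .\tag{2}$$

It was also derived in Ref. [3]. The same relation appears in the trap model of Bouchaud and Dean [4], and Sollich [5] showed that it holds there for any distribution of trap depths.

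Applications such as the transmission of information between complex systems [6] use Eq. (2) for $t\to\infty$ at fixed $\epsilon$. Is this legitimate? The stimulus can displace the events by times of order $\epsilon t$, and there is no finite relaxation time. The neglected terms might therefore grow with $t$.

To our knowledge this question has not been answered. Response formulas of arbitrary order exist for Markov processes [7], and the cubic and quintic susceptibilities of trap models have been calculated [8], but these works do not control the series at long times. The fluctuation-response inequality of Zheng and Lu [9] covers non-Markovian jump processes. It is of first order, and its activity bound grows with the number of events. The time-uniform linear response theorem of Galatolo and Lucarini [10] assumes exponential loss of memory, which fails here.

We answer the question for every survival probability of the form

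$$\Psi(t)=\int e^{-rt}\,\nu(dr),\qquad \psi(0)=\int r\,\nu(dr)<\infty,\tag{3}$$

where $\nu$ is a probability distribution on $r>0$. Eq. (1) is of this form for all $\mu>1$, with $\nu(dr)\propto r^{\mu-2}e^{-rT}dr$. So are its exponentially truncated versions.

Let $f$ be any measurable function with $|f|\le1$. We first show that, for $|\epsilon|<1$,

$$\Sigma(t)=\sum_{n\ge1}\epsilon^n\!\!\int_{0<t_n<\dots<t_1<t}\!\!R_n\,f(t_1)\cdots f(t_n)\,dt_1\cdots dt_n,\tag{4}$$

$$R_n=-\frac{\partial^n}{\partial\tau_1\cdots\partial\tau_n}\langle\xi(t)\xi(t_1)\cdots\xi(t_n)\rangle .\tag{5}$$

The average is unperturbed. The variables $\tau_i=t_{i-1}-t_i$, with $t_0=t$, are the gaps between consecutive times, and $t_n$ is held fixed. The even orders vanish.

Our main result concerns the size of these functions. Define

$$\gamma_n=\sup_{t>0}\int_{0<t_n<\dots<t_1<t}|R_n|\,dt_1\cdots dt_n .$$

The radius of convergence of a Volterra series such as Eq. (4) is defined as that of $\sum_n\gamma_n\epsilon^n$ [11]. We prove that

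$$\gamma_{2k+1}\le30\,(k+1)\,9^k\quad\text{for every distribution (3)},\tag{6}$$

$$\lim_{k\to\infty}\gamma_{2k+1}^{1/k}=9\quad\text{for Eq. (1) with }\mu=2.\tag{7}$$

The radius is thus never smaller than $1/3$, and it equals $1/3$ at $\mu=2$.

## Response and FDT to all orders in the dynamic approach

At $t=0$, and at each later event, a fair coin sets the state $\sigma=\pm1$ and a duration is drawn from $\psi$. The next event occurs when a clock running at speed $1+\epsilon\sigma f(t)$ has used up this duration. For Eq. (1) this is exactly the model of Ref. [2], in which a particle obeys

$$\dot y=\frac{\mu-1}{T}\,(1+\epsilon\sigma f)\,y^{\mu/(\mu-1)}$$

and is reinjected uniformly in $(0,1]$ on reaching $y=1$. An aging period before the stimulus is covered by letting $f$ vanish initially.

By Eq. (3), the duration can be produced by first drawing a rate $r$ from $\nu$ and then drawing an exponential time of rate $r$. The pair $x=(r,\sigma)$ is then a Markov process, namely a mean-field trap model.

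It is convenient to be slightly more general. At each event let a mark $x$ be drawn from a fixed distribution, again denoted by $\nu$. Let it be left at the rate

$$r(x)\,v(x,t),\qquad v=1+\epsilon f(t)B(x),$$

and let $A(x)$ be the observable, with $|A|,|B|\le1$. The two-state signal has $B=\sigma$ and $A=-\sigma$.

Let $w(x,t)\nu(dx)$ be the distribution of the mark, $P_\epsilon$ the rate of events, and $\Lambda(s,t)=\int_s^tv(x,s')ds'$. Sorting the trajectories by their last event gives

$$w(x,t)=e^{-r\Lambda(0,t)}+\int_0^tP_\epsilon(s)e^{-r\Lambda(s,t)}ds,\qquad P_\epsilon=\int r\,v\,w\,d\nu .\tag{8}$$

This is a Volterra equation for $P_\epsilon$ with kernel $\int rv\,e^{-r\Lambda}d\nu$. In the complex disc $|\epsilon|<1$ we have $\mathrm{Re}\,v>0$, so the kernel is analytic in $\epsilon$ and bounded by $2\psi(0)$. Iteration shows that $w=\sum_n\epsilon^nw_n$ is analytic in this disc, with $|w|\le e^{2\psi(0)t}$. This estimate gives no control at long times.

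We write $P$ for the unperturbed rate of events, $U=\delta+P$ and $e_r(t)=e^{-rt}$. A star denotes convolution in time and a hat the Laplace transform. Then

$$w_0=e_r*U,\qquad \int w_0\,d\nu=1,\qquad \hat U(z)=\frac1{z\hat\Psi(z)} .\tag{9}$$

The unperturbed propagator acts on densities as

$$S(\tau)g(x)=e^{-r\tau}g(x)+\int\nu(dx')\,r'\kappa(\tau;r,r')\,g(x'),\qquad \kappa=e_r*U*e_{r'} .\tag{10}$$

The two terms describe the trajectories with no event and with at least one event. The propagator preserves positivity and total mass, and its generator is $\mathcal Lg=-rg+\int rg\,d\nu$.

Put $G=dS/d\tau$, which equals $S\mathcal L$ on bounded functions. The derivative $\dot\kappa=w_0-r'e_{r'}*w_0$ is bounded on finite time intervals, uniformly in $r$ and $r'$. Hence iterated time integrals of $G$ acting on bounded functions converge absolutely.

Eq. (8) implies $\partial_tw=\mathcal Lw+\epsilon\mathcal L(fBw)$. Duhamel's formula then gives $w_n=G*(fBw_{n-1})$. The response function of order $n$ for the average of $A$ is therefore

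$$R_n=\int d\nu\;A\,G(\tau_1)B\,G(\tau_2)B\cdots G(\tau_n)B\,w_0(t_n).\tag{11}$$

### FDT of arbitrary order

By the Markov property, the unperturbed correlation function $\langle A(t)B(t_1)\cdots B(t_n)\rangle$ is given by Eq. (11) with each $G(\tau_i)$ replaced by $S(\tau_i)$. Differentiating once with respect to each gap proves Eqs. (4) and (5). For $n=1$ we recover Eq. (2). The next non-vanishing relation is

$$R_3=-\partial_t(\partial_t+\partial_{t_1})(\partial_t+\partial_{t_1}+\partial_{t_2})\langle\xi(t)\xi(t_1)\xi(t_2)\xi(t_3)\rangle .$$

The hidden rate $r$ does not appear in these relations. The correlation function here is simply the probability that no event falls in either $(t_3,t_2)$ or $(t_1,t)$.

For the two-state signal, the integral term of Eq. (10) annihilates functions odd in $\sigma$. On these functions $G(\tau)=-O(\tau)$, where $O(\tau)=re^{-r\tau}$. Each factor $B$ reverses the parity, so the even orders vanish and

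$$R_{2k+1}=(-1)^k\!\int d\nu\;O(\tau_1)G(\tau_2)O(\tau_3)\cdots G(\tau_{2k})O(\tau_{2k+1})\,w_0(t_{2k+1}).\tag{12}$$

All operators in Eq. (12) act on functions of $r$ alone.

As a check, take $f=1$ and Eq. (1) with $\alpha=\mu-1<1$. Eq. (8) gives $\hat p_\pm\propto\hat\Psi_\pm$, where $\Psi_\pm(t)=\Psi((1\pm\epsilon)t)$. Hence

$$\lim_{z\to0}z\hat\Sigma(z)=\tanh(\alpha\,\mathrm{artanh}\,\epsilon)=\alpha\epsilon+\tfrac13\alpha(1-\alpha^2)\epsilon^3+\cdots.\tag{13}$$

Eq. (12) gives the cubic coefficient as $\overline{q^3}-\bar q\,\overline{q^2}$, where $q=r/(r+z)$ is averaged with weight proportional to $\nu(dr)/(r+z)$. As $z\to0$, $q$ acquires the beta distribution with parameters $\alpha$ and $1-\alpha$. Its moments yield $\alpha(1-\alpha^2)/3$, as required.

## Response at arbitrarily long times

We prove Eq. (6) by bounding first the variation of $w_0$, then the time average of the response, and finally its value at each time.

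We use one published result: if $\Psi$ is log-convex, the mean number of events is a concave function of time [12]. Mixtures of exponentials are log-convex, so $P$ is non-increasing. It is also continuous, because $\psi$ is bounded and continuous.

Fix $z>0$ and define

$$\pi(dx)=\frac{\nu(dx)}{r+z},\qquad M(r)=\pi\{x':r'\ge r\},\qquad M_0=M(0)=\hat\Psi(z).$$

### Variation of the populations

Let $dw_0=\delta(t)dt+\dot w_0dt$ include the initial unit jump. We claim that

$$\int_{[0,\infty)}e^{-zt}\,|dw_0(r,t)|\le\frac{2}{(r+z)M(r)} .\tag{14}$$

From $\dot w_0=P-rw_0$ and Eq. (9),

$$e^{rt}\dot w_0(r,t)=P(t)-r-\int_0^tre^{rs}[P(s)-P(t)]\,ds .\tag{15}$$

The right-hand side is non-increasing in both $t$ and $r$. Thus $w_0(r,\cdot)$ increases up to a time $t_*\in[0,\infty]$ and does not increase afterwards.

Keep $r$ and this $t_*$ fixed, and define for every $r'$

$$V(r')=1+\int_0^{t_*}\!e^{-zt}\dot w_0(r',t)\,dt=e^{-zt_*}w_0(r',t_*)+z\int_0^{t_*}\!e^{-zt}w_0(r',t)\,dt .$$

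The second form shows that $V>0$ and $\int V\,d\nu=1$. Multiply the first form by $z$ and the second by $r'$, add them, and use $\dot w_0=P-r'w_0$. This gives

$$(r'+z)V(r')=z+z\int_0^{t_*}e^{-zt}P(t)\,dt+e^{-zt_*}\,r'w_0(r',t_*).\tag{16}$$

Let $r'\ge r$. If $0<t_*<\infty$, then $\dot w_0(r,t_*)=0$, and Eq. (15) gives $\dot w_0(r',t_*)\le0$. In other words,

$$r'w_0(r',t_*)\ge P(t_*)=rw_0(r,t_*).$$

Eq. (16) then implies $(r'+z)V(r')\ge(r+z)V(r)$. The same holds for $t_*=0$, where $V=1$, and for $t_*=\infty$, where the last term of Eq. (16) is absent. Consequently

$$1\ge\int_{r'\ge r}V(r')\,\nu(dx')\ge(r+z)V(r)M(r).$$

The left-hand side of Eq. (14) equals $2V(r)-z\hat w_0(r,z)$, which is at most $2V(r)$. This proves the claim.

### Bound on the time average

The function $\kappa$ is symmetric in $r$ and $r'$, and $\dot\kappa=e_{r'}*dw_0(r,\cdot)$. Applying Eq. (14) to the smaller of the two rates, denoted by $r\wedge r'$, we find

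$$\int_0^\infty e^{-z\tau}|\dot\kappa|\,d\tau\le\frac{2}{(r+z)(r'+z)M(r\wedge r')} .\tag{17}$$

Let $|G|(\tau)$ be the positive kernel obtained by taking the total variation of the signed kernel $G(\tau)$. By Eqs. (10) and (17), for $\phi\ge0$,

$$\widehat{|G|}\,\frac{\phi}{r+z}\le\frac{(1+2H)\phi}{r+z},\qquad H\phi(x)=\int\frac{\phi(x')}{M(r\wedge r')}\,\pi(dx').\tag{18}$$

The operator $H$ is bounded by the classical argument for Hardy's inequality [13]. Order the marks by decreasing rate, and let $m$ be their accumulated $\pi$-mass. Then $M(r')\ge m$, and the marks with $r'\ge r$ occupy the range $m\le M(r)$. For $h=M^{-1/2}$ this gives

$$Hh\le\frac1{M(r)}\int_0^{M(r)}\!m^{-1/2}dm+\int_{M(r)}^\infty\! m^{-3/2}dm=4h .$$

The kernel of $H$ is symmetric and non-negative, so Schur's test gives $\|H\|\le4$ on $L^2(\pi)$. Therefore $\|1+2H\|\le9$, whatever $\nu$ and $z$ may be.

Call a *chain* any function

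$$N(t)=\int d\nu\,(F_1*\cdots*F_n*w_0)(t),$$

in which each $F_i$ is either $O$ or $|G|$. Suppose that $|G|$ occurs $j$ times. We have $\hat O=r/(r+z)\le1$ and $\hat w_0=1/[zM_0(r+z)]$, and the total mass of $\pi$ is $M_0$. Eq. (18) therefore gives

$$\hat N(z)\le\frac1{zM_0}\int(1+2H)^j1\;d\pi\le\frac{9^j}{z}.\tag{19}$$

### Bound at each time

The semigroup property gives $G(\tau)=G(s)S(\tau-s)$ and $w_0(\tau)=S(\tau-s)w_0(s)$. Integrate both identities over $0<s<\tau$, insert $S(\tau)=I+\int_0^\tau G$, and take absolute values. Using also that $O$ decreases with $\tau$, we obtain

$$\tau|G|\le1*(|G|+|G|*|G|),\qquad \tau w_0\le1*(w_0+|G|*w_0),\qquad \tau O\le1*O,\tag{20}$$

where $1*$ denotes integration from $0$ to $\tau$.

In a chain, $t$ is the sum of the time arguments of the factors. Hence $tN(t)$ is a sum of terms, in each of which one factor is multiplied by its own argument. By Eq. (20),

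$$tN(t)\le\int_0^tQ(s)\,ds\le e\,\hat Q(1/t),\tag{21}$$

where $Q$ is a sum of chains. Each factor $O$ contributes to $Q$ one copy of $N$. Each factor $|G|$, and the factor $w_0$, contributes a copy of $N$ and a chain with one more $|G|$.

By Eq. (12), the integral of $|R_{2k+1}|$ is bounded by a chain with $k+1$ factors $O$ and $k$ factors $|G|$. For this chain Eq. (19) gives

$$z\hat Q(z)\le(k+1)9^k+(k+1)(9^k+9^{k+1})=11(k+1)9^k .$$

Since $11e<30$, Eq. (21) proves Eq. (6).

For general marks we use Eq. (11), in which all $n$ factors are of type $G$. The same count gives

$$\gamma_n\le10e\,(n+1)\,9^n .\tag{22}$$

Returning to the two-state signal, we sum Eq. (6) over $k\ge1$. For $|\epsilon|<1/3$ and every $t$,

$$\Big|\Sigma(t)-\epsilon\int_0^tR(t,t')f(t')\,dt'\Big|\le\frac{540\,|\epsilon|^3}{(1-9\epsilon^2)^2}.\tag{23}$$

Truncation at any higher order has a time-independent error bound in the same way.

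## Response in the $1/f$ condition

We now show that the number $9$ cannot be lowered. Take $\mu=2$ and $T=1$, so that $\nu(dr)=e^{-r}dr$. At this index all logarithmic time scales carry equal weight, as Bertin and Bouchaud [14] observed for the critical trap model. This allows us to reduce Eq. (12) to a product of finite matrices.

Here $\hat\Psi(z)\sim\ln(1/z)$ as $z\to0$. Since $P$ is monotone, the Tauberian theorem for densities [15] applied to Eq. (9) gives $P(t)\sim1/\ln t$.

Fix an integer $J\ge2$ and let $\ell\to\infty$. Put $\theta_0=0$, $\theta_j=e^{j\ell}$ for $1\le j\le J$, and $z=1/(\ell\theta_J)$. Define

$$u_j(r)=\frac1{\ell r}\quad\text{for }e^{-j\ell}<r\le e^{-(j-1)\ell},$$

and $u_j=0$ elsewhere. Each $u_j$ has mass $\int u_jd\nu\to1$. In this section $\simeq$ means that the difference tends to zero in $L^1(\nu)$.

For $l\ge1$, and outside a vanishing fraction of the mass of $u_j$, the product $r\theta_l$ tends to $0$ if $j>l$ and to $\infty$ if $j\le l$. Therefore

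$$\int_{\theta_{l-1}}^{\theta_l}O(\tau)\,d\tau\;u_j=(e^{-r\theta_{l-1}}-e^{-r\theta_l})\,u_j\simeq\delta_{lj}u_j .\tag{24}$$

We next claim that

$$S(\theta_l)u_j\simeq\sum_i(E_l)_{ij}u_i,\qquad (E_l)_{ij}=\begin{cases}1/l,& i,j\le l,\\ \delta_{ij},&\text{otherwise.}\end{cases}\tag{25}$$

Since $S$ preserves positivity and mass, it is enough to find a lower bound that is asymptotic to the right-hand side. For $j>l$ the first term of Eq. (10) is such a bound.

For $j\le l$, note that $rr'\kappa$ is the convolution of $U$ with the density of a sum of two exponential times. The monotonicity of $P$ gives

$$rr'\kappa(\theta;r,r')\ge P(\theta)(1-e^{-r\theta/2})(1-e^{-r'\theta/2}).$$

On $e^{-l\ell}<r\le1$ we have $1/r=\ell\sum_{i\le l}u_i$, and $\ell P(\theta_l)\to1/l$. On this range the second term of Eq. (10) is therefore bounded below by a function $\simeq l^{-1}\sum_{i\le l}u_i$. This proves Eq. (25).

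The same comparison of masses, with $\hat\Psi(z)\sim J\ell$ and $r\ge\ell z$ on the supports of the $u_j$, gives

$$z\hat w_0=\frac1{\hat\Psi(z)(r+z)}\simeq\frac1J\sum_{j}u_j .\tag{26}$$

Let $n=2k+1$. Divide the range $(0,\theta_J)^n$ of the gaps into boxes, in each of which every gap lies in one interval $(\theta_{l-1},\theta_l)$. A supremum over $t$ is at least as large as the average with weight $ze^{-zt}$. Since $z\sum_i\tau_i\le n/\ell$ in the boxes,

$$\gamma_n\ge e^{-n/\ell}\sum_{\rm boxes}\Big|\int_{\rm box}d\tau_1\cdots d\tau_n\int_0^\infty ze^{-zt_n}R_n\,dt_n\Big| .$$

Integration over a box turns each $O$ of Eq. (12) into the operator of Eq. (24), and each $G$ into $S(\theta_l)-S(\theta_{l-1})$. These operators have norm at most $2$ on $L^1(\nu)$, so Eqs. (24)–(26) may be applied successively. Letting $\ell\to\infty$ we obtain

$$\gamma_{2k+1}\ge\frac1J\sum_{i,j}(K^k)_{ij},\qquad K_{ij}=\sum_{l=1}^J|(E_l-E_{l-1})_{ij}| .\tag{27}$$

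For $i\ne j$, the entry $(E_l)_{ij}$ is zero until $l=\max(i,j)$ and equals $1/l$ from then on. For $i=j$ it decreases from $1$ to $1/J$. Thus

$$K_{ij}=\frac2{\max(i,j)}-\frac1J\quad(i\neq j),\qquad K_{ii}=1-\frac1J .$$

This matrix is symmetric with positive entries. Let $\lambda_J$ be its largest eigenvalue. The normalized eigenvector has components in $[0,1]$, so $\sum_{ij}(K^k)_{ij}\ge\lambda_J^k$.

For the trial vector $b_i=i^{-1/2}$ we have $\sum_ib_i^2=\ln J+O(1)$, while

$$\sum_{i,j}K_{ij}b_ib_j=\sum_i\frac1i+4\sum_jj^{-3/2}\sum_{i<j}i^{-1/2}-\frac1J\Big(\sum_ib_i\Big)^2=9\ln J+O(1).$$

Hence $\liminf_J\lambda_J\ge9$. Eq. (27) gives $\liminf_k\gamma_{2k+1}^{1/k}\ge\lambda_J$ for every $J$. Together with Eq. (6), this proves Eq. (7).

To summarize, Eq. (2) is the first of the exact relations (5). The series built from them converges absolutely and uniformly in time for $|\epsilon|<1/3$, and no larger radius holds for the whole class (3).

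## Concluding Remarks

The first consequence concerns the transmission of information. Let $f$ be a random stimulus with $|f|\le1$, generated independently of the system and possibly non-ergodic itself. Eq. (23) holds for each realization. The input-output correlation $\langle f(t)\Sigma(t)\rangle/\epsilon$ therefore differs from its linear-response value by $O(\epsilon^2)$, uniformly in $t$. Whenever the linear theory has a long-time limit, as in the dynamic approach of Ref. [6], that limit also describes the actual system, up to an error that vanishes with $\epsilon$. The index $\mu=2$, singled out there for optimal transmission, is also a worst case for the absolute convergence of the response series.

The second consequence is that the symmetry between "on" and "off" is not needed. Drawing $r$ from a distribution that depends on $\sigma$ gives the two states different waiting-time laws, for instance with different indices. The FDT (5) still holds, and Eq. (22) gives time-uniform convergence for $|\epsilon|<1/9$.

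Some restriction on the shape of $\psi$ is unavoidable. For a general smooth $\psi$ the first-order response is $R(t,t')=\int_0^{t'}U(s)\psi(t-s)\,ds\ge\psi(t)$. Hence $\gamma_1\ge\sup_tt\psi(t)$, which is arbitrarily large for narrow distributions.

We have not optimized the prefactors in Eqs. (6), (22) and (23). Also, Eq. (7) concerns absolute convergence. For a given stimulus, cancellations inside the integrals of Eq. (4) may keep the convergence uniform in time beyond $1/3$. The branch points of Eq. (13) show that this cannot in general extend beyond $|\epsilon|=1$. Whether it always reaches that value remains open.
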